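\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oprob}[theorem]{Open Problem}

\newcommand{\NC}{\mbox{{\sf NC}}}
\newcommand{\Pt}{\mbox{{\sf P}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pad}{\operatorname{pad}}

\title{Exactly Decomposing a Doubly Stochastic Matrix\\
in Polylogarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic \NC\ algorithm that writes a doubly stochastic
matrix exactly as a convex combination of permutation matrices. The
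entries are arbitrary rationals in binary. For an $n\times n$ matrix
with $m$ nonzero entries, the algorithm uses $O(m\log n)$ permutations,
which is within a logarithmic factor of the worst-case optimum for dense
matrices. The algorithm of \cite{lpv81} solves the problem in \NC\ when
the entries have a polynomially bounded common denominator. For larger
denominators, the methods we know of take one round per permutation or
one round per bit. As consequences, we obtain \NC\ algorithms for
optimal preemptive open shop scheduling, for edge colouring bipartite
multigraphs with exponentially large multiplicities, and for decomposing
a flow with binary values into paths and cycles. The main step is an
expansion of the matrix in base $2m$ whose digits have equal row and
column sums and can all be computed at the same time.
\end{abstract}

\section{Introduction}
Birkhoff's theorem \cite{b46} says that every doubly stochastic matrix
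is a convex combination of permutation matrices. Computing such a
combination is the standard way to turn a fractional assignment into
something that can be carried out, such as a timetable \cite{gs76} or a
lottery \cite{bckm13}. The sequential complexity of this task has been
studied for decades. Here we study its parallel complexity, with no
restriction on the precision of the entries.

\subsection{The Decomposition Problem}
\begin{definition}
A square integer matrix is {\em balanced} if all its row sums and column
sums are the same number, called its {\em degree}. It is {\em regular}
if it is balanced and nonnegative.
\end{definition}

A regular matrix is the matrix of edge multiplicities of a regular
bipartite multigraph. Its permutation matrices are the perfect matchings
of that multigraph. Clearing denominators turns a rational doubly
stochastic matrix into a regular one.

\begin{definition}
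A {\em decomposition} of a regular matrix $Y$ is a list of permutation
matrices $A_i$ and positive integers $\mu_i$ with $Y=\sum_i\mu_iA_i$.
\end{definition}

We are interested in three tasks. In each, all numbers are in binary.\\
{\em Question 1:} (Birkhoff Decomposition) Find a decomposition of a
given regular matrix.\\
{\em Question 2:} (Edge Colouring) Split a bipartite multigraph of
maximum degree $\Delta$ into $\Delta$ matchings, listed with
multiplicities. This is also the problem of finding a shortest
preemptive open shop schedule \cite{gs76}.\\
{\em Question 3:} (Flow Decomposition) Write a given flow as a weighted
sum of simple paths and simple cycles.

All three have polynomial time algorithms, and the last two reduce to
the first. Birkhoff's own method finds a permutation in the support,
subtracts as large a multiple of it as possible, and repeats. It stops
after at most $n^2-2n+2$ rounds \cite{jdm60}, and a generic $n\times n$
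doubly stochastic matrix needs that many terms. Faster implementations
are given in \cite{gk82,gkk13}. Minimizing the number of terms for a
given matrix is {\sf NP}-hard \cite{du16}.

Recall that a problem is in \NC\ if a deterministic parallel machine
with polynomially many processors solves it in time polylogarithmic in
the input length. The parallel version of Question 1 is the following.

\begin{oprob}\label{op:main}
Can a Birkhoff decomposition be computed in \NC?
\end{oprob}

We have not seen the question posed in print in this form, but we know
of no earlier algorithm that achieves it, even with randomization.

\subsection{Matrices of Small Degree}
The case of polynomially bounded degree was solved by Lev, Pippenger and
Valiant.

\begin{theorem}[\cite{lpv81}]\label{thm:lpv}
Given the list of edges of a $d$-regular bipartite multigraph, one can
partition the edges into $d$ perfect matchings in \NC.
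\end{theorem}

Here parallel edges are listed one by one. So the theorem decomposes a
regular matrix in \NC\ only if its degree is polynomially bounded.

\subsection{Matrices with Large Entries}
For large entries there are two known approaches. The first is
Birkhoff's method. Chatterjee, Ghosh, Gurjar, Raj and Thierauf
\cite{cggrt26} recently showed that a perfect matching of a bipartite
graph can be found in \NC, so each round of that method is fast. However,
each round needs the matrix left by the previous one.

The second approach halves the entries along Euler tours. It underlies
the edge colouring algorithms of \cite{lpv81,gk82} and the parallel flow
rounding of Cohen \cite{c95}. It spends a round on every bit of the
entries. One can truncate the entries to a few bits, but then the
decomposition is only approximate. For Question 3, Haeupler, Hershkowitz
and Saranurak \cite{hhs23} decompose a flow in an acyclic graph with $h$
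layers in parallel time $\tilde O(h)$.

Long numbers can be a real obstacle in flow problems. Maximum flow with
binary capacities is \Pt-complete \cite{gss82}, while the unary version
reduces to bipartite matching.

\subsection{Regular Digits and Exact Decomposition}
We answer Open Problem~\ref{op:main} positively
(Theorem~\ref{thm:main}). To see the difficulty, write each entry of $Y$
in some base $Q$. The matrix of $j$th digits is small, but it is usually
not balanced. If we repair the digits one at a time, each repair sends a
carry to the next digit, and the process is sequential.

We avoid carries by computing, separately for each $j$, a {\em
remainder} of $Y$ modulo $Q^j$ that is itself regular. It is chosen to
be neither too small nor too large in any entry. These two bounds force
the remainders to increase with $j$, although they were computed
independently. Their differences are the regular digits we want, and
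Theorem~\ref{thm:lpv} applies to all of them at once.

This already gives an \NC\ algorithm, but its number of terms grows with
the precision. To bring that number down to $O(m\log n)$, we reproduce
only the leading digits of each entry. The remaining error is cancelled
by adjusting the weights of a few permutations set aside in advance. We
do not reach the sequential bound $n^2-2n+2$; see
Section~\ref{sec:discussion}. The proof does not use \cite{cggrt26}.

\section{Preliminaries}
This section fixes the notation and proves two small lemmas that are
used throughout. For the parallel model and its basic algorithms, see
\cite{j92}.

\subsection{Definitions and Facts}
All matrices are $n\times n$ with $n\ge2$. A {\em cell} is a pair
$e=(u,v)$ of a row and a column, and $\supp X$ is the set of cells where
$X$ is nonzero. Inequalities, congruences and floors of matrices are
taken cell by cell. The letter $m$ denotes an upper bound, between $n$
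and $n^2$, on the number of nonzero entries of the input matrix. A number
is {\em small} if it is bounded by a fixed polynomial in $m$.

\begin{fact}\label{fact:nc}
The following are in \NC:
\begin{enumerate}
\item iterated sums, iterated products and division with remainder of
binary integers \cite{bch86};
\item strong components and shortest paths in digraphs, maximum weight
spanning forests, and subtree sizes in a tree \cite{j92};
\item computing ranks and solving linear systems over $\mathbb F_2$
\cite{bgh82,m87}.
\end{enumerate}
\end{fact}

We also use the usual Euler split, in the following form.

\begin{lemma}[Halving]\label{lem:half}
Given a regular matrix $P$ of even degree $d$, one can find in \NC\ a
regular matrix $H$ of degree $d/2$ with
$\lfloor P/2\rfloor\le H\le\lceil P/2\rceil$.
\end{lemma}
\begin{proof}
The cells with odd entries form a bipartite graph in which all degrees
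are even. Pair up the edges at each vertex. This partitions the edges
into closed trails of even length. Select every other edge of each
trail, using pointer jumping. Then add the selected edges to
$\lfloor P/2\rfloor$.
\end{proof}

\subsection{Regular Matrices and Circulations}
The next lemma extracts almost as many permutations of weight $q$ as the
degree allows. Its proof pads a multigraph with dummy edges, a device we
take from Alon \cite{a03}.

\begin{lemma}[Division]\label{lem:div}
Let $X$ be regular with at most $m$ nonzero entries, and let $q\ge1$ be
an integer such that $d=\lfloor\deg X/q\rfloor$ is small. One can find in
\NC\ permutation matrices $Z_1,\dots,Z_t$, with $t\ge d-m+1$, such that
$q(Z_1+\dots+Z_t)\le X$.
\end{lemma}
\begin{proof}
Put $W=\lfloor X/q\rfloor$. Every row sum and column sum of $W$ is at
most $d$. The total shortfall of the rows equals that of the columns,
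namely
\[
nd-\sum_eW_e\;\le\;\sum_e\left(X_e/q-W_e\right)\;<\;m .
\]
List each row as many times as it falls short, do the same for the
columns, and pair the two lists. This adds fewer than $m$ dummy edges to
the multigraph $W$ and makes it $d$-regular. Apply
Theorem~\ref{thm:lpv}, and discard the matchings that contain a dummy
edge. The others have sum at most $W$.
\end{proof}

\begin{lemma}[Heavy Diagonal]\label{lem:diag}
Let $Y$ be regular of degree $\Delta\ge1$ with at most $m$ nonzero
entries. One can permute its columns in \NC\ so that
$Y_{vv}\ge\Delta/(2m)$ for all $v$.
\end{lemma}
\begin{proof}
If $\Delta<m$, take any permutation given by Theorem~\ref{thm:lpv}.
Otherwise apply Lemma~\ref{lem:div} with
$q=\lfloor\Delta/m\rfloor>\Delta/(2m)$. Then $m\le d<2m$, so we obtain at
least one permutation, and $Y$ is at least $q$ on all its cells. In both
cases, move the permutation to the diagonal.
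\end{proof}

Whenever we apply this lemma, we undo the column permutation afterwards
without further mention. Once the diagonal is fixed, we regard an
off-diagonal cell $(u,v)$ as an {\em arc} from $u$ to $v$ on the vertex
set $\{1,\dots,n\}$.

\begin{definition}
A {\em circulation} is an integer function on arcs, possibly with
negative values, whose inflow and outflow are equal at every vertex. For
a circulation $g$ and an integer $d$, let $\pad_d(g)$ be the matrix that
equals $g$ off the diagonal and whose $v$th diagonal entry is $d$ minus
the outflow of $g$ at $v$.
\end{definition}

The matrix $\pad_d(g)$ is balanced of degree $d$. Conversely, the
off-diagonal part of a balanced matrix is a circulation, and a balanced
matrix is determined by this circulation and its degree. We will also
use that a circulation carries equally much into and out of every set of
vertices.

\section{Birkhoff Decomposition in \NC}
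We first construct the remainders and the expansion that they define. We
then reduce the number of permutations. The theorem and its corollaries
come at the end of the section.

\subsection{Regular Remainders}
\begin{lemma}[Remainder]\label{lem:rem}
Given a regular matrix $Y$ with at most $m$ nonzero entries and an
integer $q\ge1$, both in binary, one can compute in \NC\ a regular matrix
$R$ such that
\begin{enumerate}
\item $R\equiv Y \pmod q$;
\item $\min(Y_e,q)\le R_e\le Y_e$ for every cell $e$;
\item $\deg R<2mq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=\deg Y$. Call a cell $e$ {\em heavy} if $Y_e\ge2mq$, and
{\em light} otherwise. We begin by making the degree a small multiple of
$q$. For now we allow a heavy entry to become larger than it was.

\begin{claim}\label{claim:X}
One can compute in \NC\ a regular matrix $X\equiv Y\pmod q$ with
$\deg X<(6m^3+2)q$ such that $X_e=Y_e$ on light cells and $X_e\ge q$ on
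heavy cells.
\end{claim}
\begin{proof}
If $\Delta<4m^2q$, take $X=Y$. Otherwise proceed as follows.
\begin{itemize}
\item {\bf Step 1:} {\em Find the free arcs.}
By Lemma~\ref{lem:diag}, we may assume that all diagonal cells are
heavy. Compute the strong components of the digraph of heavy arcs. Call
an arc {\em free} if it is heavy and both its ends are in one component.

Every arc that is not free has $Y$-value less than $2m^2q$. This is clear
for light arcs. Let $(u,v)$ be heavy and not free, and let $U$ be the set
of vertices reachable from $v$ along heavy arcs. Then $u\notin U$, so
$Y_{uv}$ is at most the flow into $U$, which equals the flow out of $U$.
The latter is carried by at most $m$ light arcs.

\item {\bf Step 2:} {\em Reduce the free arcs.}
Put $g_e=q+(Y_e\bmod q)$ on free arcs, and $g_e=Y_e$ on all other arcs.
The sum of all values of $g$ is less than $2m^3q$. Define the {\em
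excess} of a vertex as its inflow minus its outflow under $g$. Since
$g\equiv Y\pmod q$, every excess is a multiple of $q$. Since only arcs
inside components were changed, the excesses in each component add up to
zero. Their absolute values add up to at most $4m^3q$.

\item {\bf Step 3:} {\em Restore conservation.}
Choose a root in each component. From each vertex of positive excess,
send its excess to the root along a simple path of free arcs. To each
vertex of negative excess, send the missing amount from the root in the
same way. Adding these flows to $g$ gives a circulation $g'$. It is
congruent to $Y$ modulo $q$, it agrees with $Y$ on arcs that are not
free, and it is at least $q$ on free arcs. Its outflow at any vertex is
at most $6m^3q$.

\item {\bf Step 4:} {\em Fill in the diagonal.}
Let $D=(6m^3+1)q+(\Delta\bmod q)$ and $X=\pad_D(g')$. The diagonal
entries are at least $q$. They are congruent to those of $Y$, because
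$D\equiv\Delta$ and $g'\equiv Y$ modulo $q$.\qedhere
\end{itemize}
\end{proof}

Note that $\supp X\subseteq\supp Y$, and that
$d=\lfloor\deg X/q\rfloor$ is small. Apply Lemma~\ref{lem:div} to $X$ and
$q$ to obtain $Z_1,\dots,Z_t$. For each cell that occurs in some $Z_i$,
mark the first $Z_i$ in which it occurs. At most $m$ permutations are
marked. Define
\[
R=X-q\sum_{Z_i\text{ unmarked}}Z_i .
\]
This matrix is regular and satisfies (1). At least $d-2m+1$ permutations
are unmarked, so
\[
\deg R<q(d+1)-q(d-2m+1)=2mq,
\]
which is (3).

If a cell $e$ occurs in some $Z_i$, then it occurs in a marked one, and
$R_e\ge q$. Otherwise $R_e=X_e$. In both cases
$R_e\ge\min(X_e,q)=\min(Y_e,q)$. For the upper bound in (2), a light
cell has $R_e\le X_e=Y_e$, and a heavy cell has
$R_e\le\deg R<2mq\le Y_e$.
\end{proof}

\subsection{An Expansion with Regular Digits}
From now on, let $Q=2m$.

\begin{lemma}[Expansion]\label{lem:exp}
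Let $Y$ be regular with at most $m$ nonzero entries, and let $T\ge1$ be
least with $Q^T\ge\deg Y$. One can compute in \NC\ regular matrices
$P_0,\dots,P_{T-1}$ of degree less than $Q^2$ such that
\[
Y=\sum_{j=0}^{T-1}Q^jP_j .
\]
\end{lemma}
\begin{proof}
Put $R_0=0$. For $j=1,\dots,T$ in parallel, let $R_j$ be the matrix given
by Lemma~\ref{lem:rem} for $q=Q^j$. The number $T$ is at most the input
length, so this is an \NC\ computation. No entry of $Y$ exceeds $Q^T$,
and hence $R_T=Y$ by property (2).

For $0\le j<T$ and every cell $e$, properties (2) and (3) give
\[
(R_j)_e\;\le\;\min(Y_e,Q^{j+1})\;\le\;(R_{j+1})_e .
\]
Also, $R_j$ and $R_{j+1}$ are both congruent to $Y$ modulo $Q^j$.
Therefore $P_j=(R_{j+1}-R_j)/Q^j$ is a regular matrix. Its degree is less
than $2mQ^{j+1}/Q^j=Q^2$, and the sum of the matrices $Q^jP_j$ telescopes
to $R_T$.
\end{proof}

Applying Theorem~\ref{thm:lpv} to all the $P_j$ in parallel now
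decomposes $Y$ in \NC, with fewer than $Q^2T$ terms. The next two
subsections remove the dependence on $T$.

\subsection{Approximating with Few Permutations}
If only a few cells of a digit have to be reproduced, then a few
permutations suffice. The proof corrects parities and halves, as is done
in sequential algorithms for short flow decompositions (see
\cite{gjmt24}).

\begin{lemma}\label{lem:window}
Let $P$ be regular of small degree $d\ge1$, and let $E$ be a set of
cells. One can compute in \NC\ a regular matrix $P'$ of degree $d$ that
agrees with $P$ on $E$ and has $\supp P'\subseteq\supp P$, together with
a decomposition of $P'$ into at most $(|E|+1)(1+\log_2d)$ terms.
\end{lemma}
\begin{proof}
Write $P=Z_1+\dots+Z_d$ by Theorem~\ref{thm:lpv}. Associate with $Z_i$
the vector in $\mathbb F_2^{|E|+1}$ that consists of a $1$ followed by
the entries of $Z_i$ on $E$. Select a basis of the span of these vectors,
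by comparing the ranks of consecutive prefixes of the list. Express the
sum of all $d$ vectors in this basis. This gives a set $S$ of at most
$|E|+1$ indices such that $P-\sum_{i\in S}Z_i$ has even degree and is
even on $E$.

Halve this regular matrix by Lemma~\ref{lem:half}, and call the result
$H$. Then $\sum_{i\in S}Z_i+2H$ has degree $d$, agrees with $P$ on $E$,
and has its support in $\supp P$. If $H\ne0$, replace $H$ by the matrix
$H'$ obtained recursively. Since $\deg H\le d/2$, there are at most
$1+\log_2d$ rounds, and each contributes at most $|E|+1$ terms.
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
Given a regular matrix $Y$ with at most $m$ nonzero entries, one can
compute in \NC\ a regular matrix $Y'$ with
\[
|Y'_e-Y_e|\le Y_e/Q^4\qquad\text{for every cell }e,
\]
together with a decomposition of $Y'$ into $O(m\log n)$ terms.
\end{lemma}
\begin{proof}
Expand $Y$ by Lemma~\ref{lem:exp}, and let
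\[
E_j=\{e:\ Q^j\le Y_e<Q^{j+7}\}.
\]
If $E_j$ is empty or $P_j=0$, put $P'_j=0$. Otherwise obtain $P'_j$ by
applying Lemma~\ref{lem:window} to $P_j$ and $E_j$. Define
$Y'=\sum_jQ^jP'_j$. A nonzero cell belongs to at most seven of the sets
$E_j$, and a zero cell to none. So the total number of terms is at most
$14m(1+2\log_2Q)=O(m\log n)$.

Fix a cell $e$. If $Y_e<Q^j$, then $(P_j)_e=0$ because $Q^jP_j\le Y$, and
so $(P'_j)_e=0$ too. If $e\in E_j$, the two entries agree. For the
remaining $j$ we have $Q^{j+7}\le Y_e$, and both entries lie in
$[0,Q^2)$. Hence
\[
|Y'_e-Y_e|\;\le\;Q^2\sum_{j:\;Q^{j+7}\le Y_e}Q^j
\;\le\;\frac{2Y_e}{Q^5}\;\le\;\frac{Y_e}{Q^4}.\qedhere
\]
\end{proof}

\subsection{Absorbing the Error}
We now build a short list of permutations that can express any error of
the kind left by Lemma~\ref{lem:approx}. Setting aside such a structure
in advance is the idea of the absorbing method \cite{rrs06}. The entries
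of $Y$ may differ by exponential factors, so the coefficient of each
permutation must be small compared with the least entry that it meets.
For a permutation matrix $A$, write
\[
\tau(A)=\min\{Y_e:\ e\in\supp A\}.
\]

\begin{lemma}[Absorption]\label{lem:abs}
Let $Y$ be regular of degree $\Delta\ge1$ with at most $m$ nonzero
entries. One can compute in \NC\ permutation matrices $A_1,\dots,A_L$,
with $L\le7m^2$ and $L=O(m+n\log n)$, that have the following property.
Given a balanced matrix $r$ with $|r_e|\le\varepsilon Y_e$ for all $e$,
one can compute in \NC\ integers $\gamma_i$ such that
\[
r=\sum_{i=1}^L\gamma_iA_i
\qquad\text{and}\qquad
|\gamma_i|\le2m^2\varepsilon\,\tau(A_i)\quad\text{for all }i .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:diag}, assume that $Y_{vv}\ge\Delta/(2m)$ for all $v$.
Let $G$ be the digraph of arcs in $\supp Y$, weighted by $Y$. Ignoring
directions, compute a maximum weight spanning forest $F$ of $G$. (Two
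opposite arcs count as different edges.) For distinct vertices $u,v$ in
one tree of $F$, let $\beta(u,v)$ be the least weight on the forest path
between them.

\begin{claim}
There is a directed path from $u$ to $v$ in $G$ on which every arc has
weight at least $\beta(u,v)/m$.
\end{claim}
\begin{proof}
Let $U$ be the set of vertices reachable from $u$ along such arcs. The
flow out of $U$ is less than $\beta(u,v)$, and therefore so is the flow
into $U$. Thus no arc of the forest path has exactly one end in $U$. It
follows that $v\in U$.
\end{proof}

Fix a simple path of this kind for each such ordered pair, and let
$\Pi(u,v)$ be its indicator function on arcs. Put $\Pi(u,u)=0$. The list
is constructed as follows.

\begin{itemize}
\item {\bf Step 1:} {\em Form the fundamental cycles.}
Each arc $e\notin F$ closes a cycle with $F$. Let $C_e$ be the
circulation on this cycle with values $\pm1$ and with $C_e(e)=1$. By the
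maximality of $F$, every arc of the cycle has weight at least $Y_e$.

\item {\bf Step 2:} {\em Choose a centre on each cycle.}
Every tree has a {\em centroid}, a vertex whose removal leaves subtrees
of at most half the size. Remove a centroid from each tree of $F$, and
recurse on the subtrees that remain. Call all trees that arise {\em
pieces}. The recursion has at most $1+\log_2n$ levels.

For $e\notin F$, take the smallest piece that contains the forest path of
$C_e$, and let $c(e)$ be its chosen centroid. This vertex lies on the
path, since otherwise a smaller piece would contain the path.

Call a pair $(f,c)$ {\em relevant} if $C_e(f)\ne0$ and $c=c(e)$ for some
$e\notin F$. An arc outside $F$ is in one relevant pair. An arc of $F$ is
in at most one relevant pair for each piece that contains it. So there
are $O(m+n\log n)$ relevant pairs, and also at most $mn\le m^2$.

\item {\bf Step 3:} {\em Make six permutations for each relevant pair.}
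For a relevant pair $(f,c)$ with $f=(x,y)$, define
\[
g^+_{f,c}=\mathbf 1_f+\Pi(y,c)+\Pi(c,x),
\qquad
g^-_{f,c}=\Pi(x,c)+\Pi(c,x).
\]
Both are nonnegative circulations with outflow at most $3$ at each
vertex. So $\pad_3(g^+_{f,c})$ and $\pad_3(g^-_{f,c})$ are regular of
degree $3$. Split each into three permutation matrices by
Theorem~\ref{thm:lpv}.
\end{itemize}

The list consists of all these permutation matrices, with repetitions,
and the identity matrix $I$. Its length satisfies both bounds on $L$.

Now let $r$ be given. Its off-diagonal part is a circulation supported on
$G$. It equals $\sum_{e\notin F}r_eC_e$, since the difference of the two
is a circulation supported on a forest. For $f=(x,y)$ we have
\[
g^+_{f,c}-g^-_{f,c}=\mathbf 1_f+\Pi(y,c)-\Pi(x,c).
\]
Take $c=c(e)$, multiply by $C_e(f)$, and sum over the arcs $f$ of $C_e$.
The paths cancel because $C_e$ is a circulation, and we are left with
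\[
C_e=\sum_{f\in\supp C_e}C_e(f)\left(g^+_{f,c(e)}-g^-_{f,c(e)}\right).
\]
For each relevant pair, put
\[
\gamma_{f,c}=\sum_{e\notin F,\ c(e)=c}r_e\,C_e(f).
\]
Then
\[
r=(\deg r)\,I+\sum_{(f,c)\text{ relevant}}\gamma_{f,c}
\left(\pad_3(g^+_{f,c})-\pad_3(g^-_{f,c})\right),
\]
because both sides are balanced, with the same degree and the same
off-diagonal part. This gives $I$ the coefficient $\deg r$, and gives
each of the six permutations of a pair $(f,c)$ the coefficient
$\pm\gamma_{f,c}$.

It remains to bound the coefficients. For the identity,
$|\deg r|\le\varepsilon\Delta\le2m\varepsilon\,\tau(I)$. Next let $A$ be
one of the six permutations of $(f,c)$, where $f=(x,y)$. Consider any $e$
with $c(e)=c$ and $C_e(f)\ne0$. The vertices $x,y,c$ all lie on the
forest path of $C_e$, whose arcs have weight at least $Y_e$. Hence every
arc used by $g^+_{f,c}$ or $g^-_{f,c}$ has weight at least $Y_e/m$. Every
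diagonal entry is at least $\Delta/(2m)\ge Y_e/(2m)$. So
$\tau(A)\ge Y_e/(2m)$, and
\[
|r_e|\le\varepsilon Y_e\le2m\varepsilon\,\tau(A).
\]
At most $m$ arcs $e$ contribute to $\gamma_{f,c}$, which gives
$|\gamma_{f,c}|\le2m^2\varepsilon\,\tau(A)$.
\end{proof}

\subsection{Assembling the Decomposition}
Let $Y$ be a nonzero regular matrix with $m$ nonzero entries. The
algorithm is:
\begin{itemize}
\item {\bf Step 1:} Compute $A_1,\dots,A_L$ by Lemma~\ref{lem:abs}. Set
aside the weights $\rho_i=\lfloor\tau(A_i)/(8m^2)\rfloor$, and put
$Y^*=Y-\sum_i\rho_iA_i$.
\item {\bf Step 2:} Apply Lemma~\ref{lem:approx} to $Y^*$. This gives a
matrix $Y'$ and a decomposition of it.
\item {\bf Step 3:} Put $r=Y^*-Y'$, and compute the integers $\gamma_i$
of Lemma~\ref{lem:abs} for $r$.
\item {\bf Step 4:} Output the decomposition of $Y'$, together with the
matrices $A_i$ with weights $\rho_i+\gamma_i$. Omit terms of weight zero.
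\end{itemize}

\begin{theorem}\label{thm:main}
Given an $n\times n$ regular matrix in binary with $m$ nonzero entries,
one can compute in \NC\ a decomposition of it into $O(m\log n)$
permutation matrices.
\end{theorem}
\begin{proof}
Step 1 subtracts at most $L\,Y_e/(8m^2)\le Y_e$ from each cell $e$. So
$Y^*$ is regular and $Y^*\le Y$, and Lemma~\ref{lem:approx} applies to it
with the same $m$. The matrix $r$ is balanced, and
$|r_e|\le Y^*_e/Q^4\le Y_e/(16m^4)$. Lemma~\ref{lem:abs} therefore gives
\[
|\gamma_i|\le\frac{2m^2\,\tau(A_i)}{16m^4}=\frac{\tau(A_i)}{8m^2}.
\]
As $\gamma_i$ is an integer, $|\gamma_i|\le\rho_i$. Thus all weights in
Step 4 are nonnegative integers. The output sums to
$Y'+r+\sum_i\rho_iA_i=Y$. It has $O(m\log n)+O(m+n\log n)=O(m\log n)$
terms, and each of the four steps is in \NC.
\end{proof}

The theorem answers all three questions of the introduction.

\begin{corollary}
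A rational doubly stochastic matrix with $m$ nonzero entries can be
written in \NC\ as an exact convex combination of $O(m\log n)$
permutation matrices.
\end{corollary}
\begin{proof}
Multiply the matrix by the product $\Delta$ of its denominators, apply
Theorem~\ref{thm:main}, and divide the weights by $\Delta$.
\end{proof}

\begin{corollary}
A bipartite multigraph of maximum degree $\Delta$, with multiplicities in
binary, can be edge coloured with $\Delta$ colours in \NC. The colouring
is given as a list of matchings with multiplicities. Consequently a
preemptive open shop schedule of minimum makespan can be computed in \NC.
\end{corollary}
\begin{proof}
Let $B$ be the matrix of multiplicities, which need not be square. Let
$D_1$ and $D_2$ be the diagonal matrices that hold $\Delta$ minus the row
sums and $\Delta$ minus the column sums of $B$, respectively. Then
\[
\begin{pmatrix}B&D_1\\ D_2&B^{\mathsf T}\end{pmatrix}
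\]
is regular of degree $\Delta$. Decompose it, and restrict each
permutation to the upper left block. This gives matchings whose
multiplicities add up to $\Delta$ and whose weighted sum is $B$.

In an open shop, $B_{uv}$ is the time that job $u$ needs on machine $v$,
scaled to be an integer. A job uses one machine at a time and a machine
serves one job at a time, so no schedule is shorter than $\Delta$.
Running each matching for a time equal to its multiplicity attains this
bound.
\end{proof}

\begin{corollary}
A nonnegative integer circulation in a digraph, with values in binary,
can be written in \NC\ as a sum of simple directed cycles with positive
integer weights. An $s$--$t$ flow can likewise be written as a weighted
sum of simple $s$--$t$ paths and simple cycles.
\end{corollary}
\begin{proof}
Subdivide arcs to remove loops and parallel arcs. Let $g$ be the
circulation and $d$ its largest outflow. Then $\pad_d(g)$ is regular, and
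the off-diagonal part of each permutation in its decomposition is a
disjoint union of simple cycles. For an $s$--$t$ flow, first return the
flow from $t$ to $s$ through a new vertex. The cycles through that vertex
give the paths.
\end{proof}

Flow polyhedra have the integer decomposition property \cite{bt78}. The
last corollary makes this constructive in \NC, even when the number of
parts is exponentially large.

\begin{corollary}
Let $g$ be an integer circulation in a loopless digraph and let $k\ge1$,
both in binary. One can compute in \NC\ integer circulations $g_i$ and
positive integers $\mu_i$ such that
\[
\sum_i\mu_i=k,\qquad\sum_i\mu_ig_i=g,\qquad
\lfloor g/k\rfloor\le g_i\le\lceil g/k\rceil .
\]
\end{corollary}
\begin{proof}
Write $g=kh+s$ with $h$ integral and $0\le s<k$. For a function $z$ on
arcs, let $\partial z(v)$ be its inflow minus its outflow at $v$, so that
$\partial s=-k\,\partial h$. Let each arc $e$ give $s_e$ units to its head
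and $k-s_e$ units to its tail. If $v$ has outdegree $o_v$, it receives
$ko_v+\partial s(v)=kb_v$ units, where $b_v=o_v-\partial h(v)$.

Order the units received by $v$ according to their arcs, and cut them
into $b_v$ consecutive blocks of size $k$. Prefix sums determine how many
units each arc gives to each block. These numbers form a regular matrix
of degree $k$, with a row for each arc and a column for each block.
Decompose it, with weights $\mu_i$.

For the $i$th permutation, put $z_i(e)=1$ if the row $e$ is matched to a
block of the head of $e$, and $z_i(e)=0$ otherwise. Exactly $b_v$ rows
are matched to blocks of $v$, so $o_v+\partial z_i(v)=b_v$. Hence
$g_i=h+z_i$ is a circulation. Moreover $\sum_i\mu_iz_i=s$, and in
particular $z_i(e)=0$ whenever $s_e=0$.
\end{proof}

\section{Discussion}\label{sec:discussion}
Two features of the sequential theory are missing from
Theorem~\ref{thm:main}: the optimal number of terms, and the extension to
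other integral polytopes.

\subsection{The Number of Permutations}
We use $O(n^2\log n)$ permutations in the worst case, where Birkhoff's
method uses at most $n^2-2n+2$. The logarithmic factor in the dense case
comes from Lemma~\ref{lem:window}. It spends up to one permutation per
cell on each of the $O(\log n)$ leading bits of that cell. Surplus terms
can be removed one at a time by the usual proof of Carath\'eodory's
theorem, but we do not know how to remove all of them in polylogarithmic
time.

\begin{oprob}
Can a decomposition into at most $n^2-2n+2$ permutations be computed in
\NC?
\end{oprob}

\subsection{Other Polytopes}
Lemma~\ref{lem:exp} uses nothing but the three properties of the
remainders. Our construction of the remainders, on the other hand, relies
on a graph: Claim~\ref{claim:X} reroutes flow inside strong components.
We have no substitute for this step for a general totally unimodular
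system.

\begin{oprob}
Given a rational point, in binary, of a polytope defined by a totally
unimodular matrix and an integer right-hand side, can one write it in
\NC\ as an exact convex combination of vertices?
\end{oprob}

For non-bipartite graphs the odd set constraints are a further obstacle.
There we do not know an analogue even of Theorem~\ref{thm:lpv}.

\begin{oprob}
Given a point of the perfect matching polytope of a general graph, can
one write it in \NC\ as a convex combination of perfect matchings?
\end{oprob}

\end{document}
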